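\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\T}{{\bf T}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\pd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ran}{{\rm Ran}\,}
\newcommand{\ac}{{\rm ac}}
\newcommand{\out}{{\rm out}}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}
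\newcommand{\Note}{\noindent\textit{Note.}\hspace{0.5em}}

\title{Decomposing the Continuous Spectrum\\ at Crossing Dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove asymptotic completeness and the absence of singular continuous spectrum for self-adjoint discrete Schr\"odinger operators on $\Z^2$ with two crossing periodic dislocations. The result holds at all energies, for every periodic background potential, and for all dislocation potentials outside an algebraic hypersurface.

MSC-class: 47A40, 47B39, 81U10.

keywords: essential spectrum, asymptotic completeness, surface states, discrete Schr\"odinger operator
\end{abstract}

\section{Introduction}

Let $A$ be a doubly periodic operator of finite range on $l^2(\Z^2)$. Let $V_1$ and $V_2$ be potentials that are supported in a horizontal and a vertical strip respectively and are periodic along these strips. As an application of his decomposition of the essential spectrum by ideals, Davies \cite[Theorem~11]{Dav} proved that $H=A+V_1+V_2$ satisfies
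\begin{equation}
\sig_{\rm ess}(H)=\sig(A+V_1)\cup\sig(A+V_2).\label{davies}
\end{equation}
In the self-adjoint case this suggests that a particle which is not bound must eventually leave, either through the bulk or along one of the two dislocations. An identity between sets cannot confirm this picture. It gives no information about spectral type or multiplicity, and Davies points out that his classification is not unitarily invariant.

In this paper we replace (\ref{davies}), for self-adjoint operators, by an orthogonal decomposition of the Hilbert space. Suppose that $A$ is the discrete Laplacian plus any real periodic potential. We prove that if the values of $V_1$ and $V_2$ avoid the zeros of one non-zero polynomial, then $H$ has no singular continuous spectrum, its eigenvalues have finitely many accumulation points, and its continuous subspace is the direct sum of a bulk channel and two surface channels. The potentials need not be small, and all energies inside the bands of $A$ are included. The same holds for every $A$ that satisfies a mild curvature condition. Without any such conditions we prove that the absolutely continuous part of $H$ is unitarily equivalent to the direct sum of those of $A+V_1$ and $A+V_2$. An example shows that some exceptional potentials must be excluded from the completeness theorem. We do not know whether exceptions occur when $A$ has only nearest neighbour hopping, nor whether the curvature condition can be removed.

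Formula (\ref{davies}) has been generalized a great deal as a statement about sets; see \cite{Geo,LS,SW} for localizations at infinity, \cite{CNT} for junctions of open waveguides and \cite{Kut} for perpendicular defects. For a single periodic dislocation, scattering theory reduces to a one-dimensional problem. This was exploited by Davies and Simon \cite{DS}, and \cite{BM,NRT} contain more recent results on one surface. With two dislocations no quasi-momentum is conserved and one has a problem of three-body type. Richard \cite{Ric} treated the corresponding geometry for the Euclidean Laplacian, with potentials that have limits along the axes. For other kinetic energies there are Mourre estimates under structural assumptions \cite{Der,Ger}, and Breeling and Soffer \cite{BS} proved completeness at negative energies for a particular model. We have found no published completeness theorem for crossing dislocations inside the bands of a general periodic operator.

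The difficulty is that reflection at a periodic dislocation can reverse the component of the velocity parallel to it. A wave may therefore pass from one dislocation to the other infinitely often, like the trapped rays that Sarason and Smoller \cite{SS} found for hyperbolic equations in a corner. We overcome this by proving an a priori estimate for rapidly decreasing functions at real energies, in the manner of Agmon \cite{Agm}. Such a function contains neither incoming nor outgoing waves, so it can be recovered from its source by any Green function. On each half of each dislocation we choose a Green function that propagates only towards the crossing. Direction-dependent Green functions of this kind are due to Faddeev \cite{Fad}. This choice decouples the two dislocations wherever a certain finite matrix is invertible, except at grazing incidence, where the remaining coupling is a contraction.

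Sections~\ref{floquet} to \ref{singular} contain the preparatory material and Section~\ref{resolvent} the a priori estimate. Our main results are Theorems~\ref{main} and \ref{acthm} in Section~\ref{scatter} and their application to Schr\"odinger operators, Theorem~\ref{schr}. The example is in Section~\ref{except}.

\section{Some Floquet theory\label{floquet}}

All Hamiltonians below are self-adjoint. After grouping the sites into large rectangular cells we may assume that $\cH=l^2(\Z^2,\C^N)$, that $A$ commutes with all translations, and that $V_1$ and $V_2$ are constant along, and supported in, the lines $x_2=0$ and $x_1=0$. We identify $u\in\cH$ with the function $u(k)=\sum_x u_x\rme^{ix\cdot k}$ on $\T^2$, where $\T=\R/2\pi\Z$ has total measure $1$. We write $\cS$ for the space of smooth $u$. Inner products are linear in the second variable.

The operator $A$ is multiplication by a Hermitian trigonometric polynomial $a(k)$, and
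\[
V_j=J_jv_jJ_j^\ast,\qquad (J_jf)(k)=\iota_jf(k_j),
\]
where $\iota_j:\C^{n_j}\to\C^N$ is an isometry and $v_j$ is an invertible Hermitian matrix. For a potential $v_j$ is diagonal, but we do not need this. We put $H_0=A$ and $H_j=A+V_j$ for $j=1,2$. Each definition or statement about the first dislocation has a counterpart for the second, obtained by exchanging the indices.

The operator $H_1$ is a direct integral of operators $H_1(k_1)$ acting in the variable $k_2$. The spaces of bulk and surface states are
\[
\cH_0=\cH_\ac(A),\qquad \cH_j=\cH_\ac(H_j)\cap\int_\T^\oplus\cH_{\rm pp}(H_j(k_j))\rmd k_j\quad (j=1,2).
\]

We regard $\T$ as an algebraic circle and use standard facts about semi-algebraic sets \cite{BCR}: the Tarski--Seidenberg theorem, the existence of semi-algebraic selections, piecewise analyticity, the formula for the dimensions of fibres, and the finiteness of the set of critical values. The next lemma is of a known type; compare \cite{KP}.

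\begin{lemma}\label{branches}
Near every point outside a finite subset of $\T^2$ one has $a(k)=\sum_mE_m(k)\Pi_m(k)$, where the $E_m$ are distinct real analytic functions and the $\Pi_m$ are analytic orthogonal projections with sum $1$. These branches $E_m$ have only finitely many critical values altogether.
\end{lemma}

\begin{proof}
The discriminant of the square-free part of $\det(\lam-a(k))$ is a non-zero real trigonometric polynomial. Away from finitely many points it equals $t^r$ times a non-vanishing function, in suitable real analytic coordinates $(s,t)$. The eigenvalues are then holomorphic in $(s,t^{1/q})$ for some $q$. Rellich's theorem, applied for each real $s$, shows that only integer powers of $t$ occur. By Lagrange's interpolation formula the eigenprojections have at worst poles on $t=0$. They are bounded for real $s,t$, so they are analytic. The last statement holds because the critical points and their values form a semi-algebraic set.
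\end{proof}

A \emph{mode} of energy $\lam$ is a point $k$ together with a branch such that $E_m(k)=\lam$. For all but finitely many $\lam$ the modes form a compact analytic curve, the Fermi curve, on which $\nabla E_m\neq0$.

\begin{description}
\item[Hypothesis 1] For all but finitely many $\lam$, no mode of energy $\lam$ satisfies $\pd_jE_m=\pd_j^2E_m=0$ for $j=1$ or for $j=2$.
\end{description}

We put $\Lambda=\R$ if Hypothesis~1 holds and $\Lambda=\R\backslash\sig(A)$ otherwise.

\begin{lemma}\label{surface}
For all but finitely many $\lam_0\in\Lambda$ there exist a compact neighbourhood $I$ of $\lam_0$ and finitely many disjoint open arcs $U\subseteq\T$ with the following properties. Each $U$ carries an analytic function $e$ with $e'\neq0$ and $I\subseteq e(U)$. The kernel of $H_1(k_1)-e(k_1)$ has an orthonormal basis $\phi_l(k_1,\cdot)$, where the finitely many $\phi_l$ are smooth on $U\times\T$. If $\lam\in I$ is an eigenvalue of $H_1(k_1)$ then $k_1$ lies in one of the arcs and $\lam=e(k_1)$.
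\end{lemma}

\begin{proof}
After discarding finitely many $\lam\in\Lambda$, there is no $k_1$ for which $\det(a(k_1,\cdot)-\lam)$ vanishes identically. An eigenfunction of $H_1(k_1)$ then has the form $(a-\lam)^{-1}\iota_1c$ with $c\in\C^{n_1}$. It is a rational function of $\rme^{ik_2}$ of bounded degree without poles on the circle, and its integral is a sum of residues. Hence the pairs $(k_1,\lam)$ for which there is an eigenfunction form a semi-algebraic set. This set has countable sections for fixed $k_1$, so it is a finite disjoint union of points and analytic graphs $\lam=e(k_1)$.

We subdivide the graphs so that on each of them $e$ is constant or $e'\neq0$, and so that there is an orthonormal basis of eigenfunctions whose numerators and denominators, in lowest terms, are analytic in $k_1$. It remains to discard the energies of the points, of the ends of the graphs and of the constant graphs.
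\end{proof}

Choose real $\theta_U\in C_c^\infty(U)$ equal to $1$ near $e^{-1}(I)$ and put
\[
(\Theta_Uu)(k)=\theta_U(k_1)\sum_l\phi_l(k)\int\phi_l(k_1,t)^\ast u(k_1,t)\rmd t,\qquad \Theta_1=\sum_U\Theta_U.
\]
Then $\Theta_1$ commutes with $H_1$, has range in $\cH_1$, and is the identity on $1_I(H_1)\cH_1$. Its matrix entries decrease faster than any power of $|x_1-y_1|+|x_2|+|y_2|$. Therefore $V_2\Theta_1$, $V_1\Theta_2$ and $\Theta_1\Theta_2$ have smooth kernels on $\T^2\times\T^2$ and are of trace class. We finally put
\[
\Theta_0=1-\Theta_1-\Theta_2,\qquad S=[H,\Theta_0]=-[V_2,\Theta_1]-[V_1,\Theta_2].
\]
The operator $S$ also has a smooth kernel.

\section{Transparency\label{transp}}

With respect to the first dislocation we call a mode \emph{grazing} if $\pd_2E_m=0$, \emph{normal} if $\pd_1E_m=0$, and \emph{oblique} otherwise. Thus a mode that is normal for one dislocation is grazing for the other. A mode lies over $\xi\in\T$ if $k_1=\xi$. We call $\xi$ \emph{special} if some mode over it is not oblique. Let $Q_\xi$ be the orthogonal projection of $\C^{n_1}$ onto the sum of the ranges of $\iota_1^\ast\Pi_m$, taken over the grazing modes over $\xi$. If there are none then $Q_\xi=0$.

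For $\lam\in\Lambda$ outside the finite sets arising from Lemma~\ref{branches} and Hypothesis~1, the implicit function theorem shows that there are finitely many non-oblique modes and that they depend analytically on $\lam$. They are also semi-algebraic. After removing finitely many more energies we may therefore assume that two of them which share a coordinate continue to do so at nearby energies, and that the projections $Q_\xi$ at the special points $\xi=\xi(\lam)$ are analytic in $\lam$. We call the remaining energies in $\Lambda$ \emph{regular}. This notion does not depend on $v_1$ or $v_2$.

Fix a regular $\lam_0$ and a point $\xi\in\T$. If $\xi$ is special we let it move with $\lam$. Put $\kap=k_1-\xi$ and $Q=Q_\xi$. For small $\kap$ and $\lam-\lam_0$ we have
\[
(a(k)-\lam)^{-1}=r(k)+\sum_m\frac{\rho_m(k_2)\Pi_m(k)}{E_m(k)-\lam}.
\]
Here the sum is over the modes over $\xi$, the cut-off $\rho_m$ has small support and equals $1$ near the mode, and $r$ is smooth in all variables and analytic in $(k_1,\lam)$. Given signs $s=(s_m)$, let $R^s$ be obtained by replacing each denominator by $E_m-\lam-i0s_m$. For $\kap\neq0$, and also for $\kap=0$ if there are no grazing modes, this is a distribution in $k_2$ that satisfies
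\begin{equation}
R^s(a-\lam)=1\label{leftinv}
\end{equation}
whatever the signs. For $G\in\cS$ we put
\[
\Gamma^sG=\int\iota_1^\ast R^sG\rmd k_2=\Gamma_0^sG+\sum_m\Gamma^s_mG,\qquad M^s=v_1^{-1}+\Gamma^s\iota_1,
\]
where $\Gamma_0^s$ is the contribution of $r$. The superscript `out' means that all $s_m=1$. The superscript $\pm$ means that
\[
s_m=\pm\,{\rm sgn}\,\pd_1E_m\ \mbox{ if $m$ is not normal},\qquad s_m=\pm1\ \mbox{ if $m$ is normal}.
\]
In particular $M^-=(M^+)^\ast$.

\begin{lemma}\label{Mlemma}
If $\zeta=(\kap-i0)^{1/2}$ then $M^+=\zeta^{-1}q+\widetilde M(\zeta)$, where $\widetilde M$ is analytic in $(\zeta,\lam)$ and $q=QqQ$ is analytic in $\lam$ and invertible on $\Ran Q$. Let $M_0$ be the compression of $\widetilde M(0)$ to $\ker Q$. If $M_0$ is invertible at $\lam_0$ then $T^\pm=(M^\pm)^{-1}$ exist for small $\kap\neq0$ and $\lam$ near $\lam_0$. They have the form $t_0^\pm+t_1^\pm(\kap\mp i0)^{1/2}$, with $t_i^\pm$ analytic in $(\kap,\lam)$, and
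\begin{equation}
\|QT^\pm\|+\|T^\pm Q\|\leq C|\kap|^{1/2}.\label{Tsmall}
\end{equation}
\end{lemma}

\begin{proof}
The contribution of a mode that is not grazing is analytic in $\kap$, by deformation of the contour. Near a grazing mode Hypothesis~1 gives
\begin{equation}
E_m-\lam=c(k)(\kap-\epsilon_mt^2),\qquad\epsilon_m=\pm1,\label{fold}
\end{equation}
where $t=t(k_2,\lam)$ is an analytic coordinate. At the mode itself $c=\pd_1E_m=1/\xi'(\lam)$, as one sees by differentiating $E_m=\lam$ along the family of grazing modes. We deform the $t$ contour away from $0$, passing one pole. The result is $\zeta^{-1}$ times an analytic function of $(\zeta,\lam)$. Its value at $\zeta=0$ is a positive multiple of $i\xi'\iota_1^\ast\Pi_m\iota_1$ if $\epsilon_m=1$, and of $\xi'\iota_1^\ast\Pi_m\iota_1$ if $\epsilon_m=-1$. Hence $q=\xi'(q_1+iq_2)$, where $q_1,q_2\geq0$ and $q_1+q_2$ has the same range as $Q$. This proves the first statement.

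The matrices $(\zeta Q+1-Q)M^+$ and $M^+(\zeta Q+1-Q)$ are analytic in $(\zeta,\lam)$. At $\zeta=0$ they are block triangular with diagonal blocks $q$ and $M_0$. The other statements follow by inverting them and taking adjoints.
\end{proof}

We say that $\xi$ is \emph{transparent} at the energy $\lam_0$ if $M_0$ is invertible, which includes the case $Q=1$. Otherwise it is \emph{opaque}.

\begin{description}
\item[Hypothesis 2] At the energy $\lam_0$ the special points of both dislocations are transparent. For every mode of this energy, either $k_1$ is transparent for the first dislocation or $k_2$ is transparent for the second.
\end{description}

We call $\lam_0$ \emph{good} if it is regular, Lemma~\ref{surface} applies to both dislocations, and Hypothesis~2 holds. There are no modes outside $\sig(A)$, so all but finitely many energies there are good.

\medskip
\Note At a point that is not special, $\det M^+/\det M^\out$ is the determinant of the block of the scattering matrix of $H_1(\xi)$ between the modes with $\pd_1E_m<0$. So, apart from surface states, opacity means that the motion of some incident wave along the dislocation is completely reversed. We will not use this interpretation.

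\begin{lemma}\label{generic}
Assume Hypothesis~1. For $j=1,2$ let $\cL_j$ be a real linear space of Hermitian $n_j\times n_j$ matrices that contains a positive definite matrix. Then there is a non-zero polynomial $p$ on $\cL_1\times\cL_2$ such that, if $p(v_1,v_2)\neq0$, the $v_j$ are invertible and all but finitely many real energies are good.
\end{lemma}

\begin{proof}
Away from grazing modes $\Gamma^s\iota_1$ is given by residues of a rational function and by the matrices $\iota_1^\ast\Pi_m\iota_1/\pd_2E_m$. Moreover $M_0$ is the limit of the compression of $M^+$ as $\kap\to0$. Therefore opacity is a semi-algebraic condition on $(\lam,\xi,v_1)$, for regular $\lam$ and invertible $v_1$.

For fixed $(\lam,\xi)$ the matrix $M_0$ is the compression of $v_1^{-1}$ plus a constant. Its determinant is a rational function on $\cL_1$, and is non-zero at small multiples of a positive definite matrix. So the $v_1$ that make $\xi$ opaque have codimension at least $1$.

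Let $d=\dim(\cL_1\times\cL_2)$. The pairs $(\lam,\xi)$ with $\xi$ special form a set of dimension at most $1$. Hence the points $(\lam,\xi,v_1,v_2)$ that violate the first part of Hypothesis~2 form a set of dimension at most $1+(d-1)$. The pairs $(\lam,k)$ with $\lam\in\sig(a(k))$ form a set of dimension $2$, and the opacity of $k_1$ and $k_2$ restricts $v_1$ and $v_2$ separately. Hence the points $(\lam,k,v_1,v_2)$ that violate the second part form a set of dimension at most $2+(d-2)$. In both cases the fibre over $(v_1,v_2)$ is finite outside a semi-algebraic set of dimension less than $d$. Such a set is contained in the zero set of a non-zero polynomial, which we multiply by $\det v_1\det v_2$.
\end{proof}

\section{Singular integrals\label{singular}}

All constants in this section and the next are uniform for $\lam$ near the regular energy $\lam_0$. We write $\|\cdot\|$ for $L^2$ norms and $\la x\ra=(1+|x|^2)^{1/2}$, and put
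\[
\|F\|_B=\sum_{x_1}\Big(\sum_{x_2}|F_x|^2\Big)^{1/2}+\sum_{x_2}\Big(\sum_{x_1}|F_x|^2\Big)^{1/2},\qquad
\|u\|_-=\sup_x\la x\ra^{-1}|u_x|.
\]
The operators $\Theta_j$ are bounded in both norms, and the Schwarz inequality gives
\begin{equation}
\|F\|_B^2\leq C\|F\|\,\|\la x\ra F\|.\label{interp}
\end{equation}
For functions on $\T$ we use the Sobolev space $W=W^{1,2}(\T)$ and the norms
\[
\|f\|_X=\|f\|+\sum_{\xi\ {\rm special}}\big\|\,|k_1-\xi|^{-1/4}Q_\xi f\big\|,\qquad
\|h\|_Y=\big\|\,|\kap|^{1/4}Qh\big\|+\|(1-Q)h\|.
\]
The second is used only for $h$ supported near $\xi$, and then $|\la f,h\ra|\leq C\|f\|_X\|h\|_Y$. For functions of $k_2$ these norms refer to the second dislocation.

Let $\cC g(\mu)=\int g(t)(t-\mu\mp i0)^{-1}\rmd t$ denote either Cauchy integral on the line. Let $P_{\geq n}$ be the projection onto the Fourier coefficients with index at least $n$, and put $P_+=P_{\geq0}$, $P_-=1-P_+$. The Hilbert transform, on the line or the circle, is bounded on $L^2(|t|^\alpha\rmd t)$ if $|\alpha|<1$; see \cite{HMW}. In particular the $P_{\geq n}$ are uniformly bounded on $X$. We will also use
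\begin{equation}
\int|g(t^2)|^2\rmd t\leq\big\|\,|\mu|^{-1/4}g\big\|^2,\qquad
\int_{|t|<\del}t^2|g(t^2)|^2\rmd t\leq\del\|g\|^2.\label{subst}
\end{equation}
Since $\Pi_m\iota_1(1-Q_\xi)$ vanishes at a grazing mode over $\xi$, these inequalities imply
\begin{equation}
\|\Pi_mJ_jf\|_{L^2(\text{Fermi curve})}\leq C\|f\|_X.\label{trace}
\end{equation}

\begin{lemma}\label{sing}
Let $\chi$ be a smooth function of $k_1$ with sufficiently small support around $\xi$. The following hold for smooth $F,G,f_j,h$ and all signs $s$.

{\rm (a)} If $m$ is not grazing, so that its arc of the Fermi curve is a graph $k_2=\alpha_m(k_1)$, then $\chi\Gamma_m^s$ is continuous from $\cS$ to $C^\infty(\T)$ and
\[
\Gamma_m^sJ_2f_2=\beta_m\cdot(\cC\rho_mf_2)\circ\alpha_m+Kf_2.
\]
Here $K$ has a smooth kernel, and $\beta_m(k_1)$ is a smooth scalar multiple of $\iota_1^\ast\Pi_m(k_1,\alpha_m(k_1))\iota_2$.

{\rm (b)} $\|\chi\Gamma^s(F+J_1f_1+J_2f_2)\|_Y\leq C(\|F\|_B+\|f_1\|_X+\|f_2\|_X)$.

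{\rm (c)} If $\xi$ is transparent then
\[
\|\chi T^\pm h\|_X\leq C\|\chi h\|_Y,\qquad\|P_\pm\chi T^\pm h\|_W\leq C\|h\|_W.
\]
The first inequality holds for every $h$ for which its right side is finite.

{\rm (d)} If $\xi$ is transparent, and either $m=0$ or $m$ is not normal, then
\[
\|P_\pm\chi T^\pm\Gamma_m^\pm G\|_W\leq C\int\|G(\cdot,k_2)\|_{C^3}\rmd k_2.
\]
\end{lemma}

\begin{proof}
(a) Write $E_m-\lam=c(k)(k_2-\alpha_m(k_1))$ with $c\neq0$. The first statement follows by translating the variable of integration. The second follows on replacing $\Pi_m/c$ by its value at $k_2=\alpha_m(k_1)$.

(b) The term $\Gamma_0^s$ is elementary. The proof of Lemma~\ref{Mlemma} shows, for any signs, that $\Gamma^s\iota_1=Q\,O(|\kap|^{-1/2})\,Q+O(1)$. This deals with $f_1$.

Suppose that $m$ is not grazing. The matrices $\Gamma_m^s(\rme^{ix_2k_2})$ are bounded uniformly in $x_2$ and $k_1$, so expanding $F$ in a Fourier series in $k_2$ gives $\|\chi\Gamma_m^sF\|\leq C\|F\|_B$. The bound for $f_2$ follows from (a), from (\ref{subst}) and from the weighted bounds on $\cC$, as in (\ref{trace}).

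Suppose that $m$ is grazing. By expanding $F$ in a Fourier series in $k_1$ we see that it suffices to prove $\|\chi\Gamma_m^sg\|_Y\leq C\|g\|$ when $g$ depends only on $k_2$. By (\ref{fold}), up to an operator with a smooth kernel,
\[
\Gamma_m^sg=\int\frac{b(t)g(t)}{\kap-\epsilon_mt^2\mp i0}\rmd t,
\]
where $b\in C_c^\infty$ and $(1-Q)b(0)=0$. Up to signs this is the Cauchy integral of
\[
g_1(\mu)=\frac{(bg)(\sqrt\mu)+(bg)(-\sqrt\mu)}{2\sqrt\mu},\qquad\mu>0.
\]
Both $\|\mu^{1/4}g_1\|$ and $\|(1-Q)g_1\|$ are at most $C\|g\|$, so the weighted bounds on $\cC$ apply.

(c) The first inequality follows from (\ref{Tsmall}). For the rest of the proof we consider the upper signs. The Fourier transforms of $(\kap-i0)^{1/2}$ and $(\kap-i0)^{-1}$ are supported in the negative half-line. Hence $\chi T^+=t'+t''$, where $t'=P_+(\chi T^+)$ is smooth, while $t''$ is bounded and has only negative Fourier coefficients. We have $P_{\geq n}t''h=P_{\geq n}t''P_{\geq n}h$, and $\|P_+h\|_W^2$ is comparable with $\sum_{n\geq0}(1+n)\|P_{\geq n}h\|^2$. Therefore
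\begin{equation}
\|P_+\chi T^+h\|_W\leq\|P_+t'h\|_W+C\|P_+h\|_W\label{toeplitz}
\end{equation}
for every $h\in L^1$ for which the right side is finite. This proves (c).

(d) The case $m=0$ follows from (c). Otherwise the arc of the Fermi curve is a graph $k_1=\tau(k_2)$. Let $\chi_1$ be a cut-off equal to $1$ on the support of $\chi$. Our choice of $s_m$ gives
\[
h:=\chi_1\Gamma_m^+G=\int\frac{b(k)G(k)}{k_1-\tau(k_2)-i0}\rmd k_2
\]
with $b$ smooth and of small support. This holds both pointwise and in the sense of distributions in $k_1$, because the regularized integrals are $O(|\kap|^{-1/2})$.

For fixed $k_2$, the $n$th Fourier coefficient of the integrand is at most $C\int_n^\infty|\widehat{bG}(\nu,k_2)|\rmd\nu$, where the Fourier transform is taken in $k_1$. Hence
\[
|h_n|\leq C(1+\max(n,0))^{-2}\int\|G(\cdot,k_2)\|_{C^3}\rmd k_2.
\]
The same holds for $t'h$, since $t'$ may be absorbed into $b$. We now apply (\ref{toeplitz}).
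\end{proof}

\section{Resolvent estimates\label{resolvent}}

\begin{theorem}\label{apriori}
Every good energy $\lam_0$ has a neighbourhood $I$ with the following property. Let $\lam\in I$ and $u\in\cS$, and put $F=(H-\lam)u$ and $f_j=v_jJ_j^\ast\Theta_0u$. Then
\begin{equation}
\|f_1\|_X+\|f_2\|_X\leq C(\|F\|_B+\|u\|_-).\label{fbound}
\end{equation}
Moreover $u=u'+u''$, where
\begin{equation}
\sup_x|u'_x|\leq C\|F\|_B,\qquad\|u''\|\leq C(\|F\|_B+\|u\|_-).\label{ubound}
\end{equation}
\end{theorem}

\begin{proof}
Put $w=\Theta_0u$ and $G=\Theta_0F+Su$, so that
\begin{equation}
(a-\lam)w=G-J_1f_1-J_2f_2.\label{weq}
\end{equation}
Every $C^r$ norm of $Su$ is bounded by a multiple of $\|u\|_-$. Since $w$ is smooth, (\ref{leftinv}) yields
\begin{equation}
M^sf_1=\Gamma^s(G-J_2f_2)\label{feq}
\end{equation}
near each $\xi\in\T$, for every choice of the signs.

Put $\nu=\|f_1\|_X+\|f_2\|_X+\|u\|_-$. We say that a function $h$ on $\T$ is \emph{controlled} if
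\[
h=h'+h'',\qquad\|h'\|_X\leq C\|F\|_B,\qquad\|h''\|_W\leq C\nu.
\]
It is controlled near a point if this holds after multiplication by a cut-off that equals $1$ near the point, for all $\lam$ close to $\lam_0$. The first three steps prove that the $f_j$ are controlled near every point.

\medskip
\textit{Step 1. Transparent points.} If $\xi$ is transparent we use (\ref{feq}) with two different choices of the signs to obtain
\begin{equation}
\chi f_1=\sum_\pm P_\pm\chi T^\pm\Gamma^\pm(\Theta_0F+Su-J_2f_2).\label{split}
\end{equation}
By Lemma~\ref{sing}(b) and (c), the terms containing $F$ have $X$ norm at most $C\|F\|_B$. By (a), (c) and (d), all the others have $W$ norm at most $C\nu$, with the exception of
\begin{equation}
-\sum_\pm\ \sum_{m\ {\rm normal}}P_\pm\chi T^\pm\beta_m\cdot(\cC\rho_mf_2)\circ\alpha_m.\label{normal}
\end{equation}
So $f_1$ is controlled near $\xi$ if there are no normal modes over $\xi$.

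\medskip
\textit{Step 2. Special points.} These are transparent by Hypothesis~2. We treat those of both dislocations simultaneously. Let $\chi_\xi=\chi_0(\kap/\del)$, where $\chi_0\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. Let $y$ be the finite family of all the functions $y_\xi=\chi_\xi f_j$, where $j=1,2$ and $\xi$ is special for the $j$th dislocation.

If $m$ is a normal mode over $\xi$ then $\eta=\alpha_m(\xi)$ is special for the other dislocation. The function $\alpha_m-\eta$ has a zero of order exactly two at $\xi$, and $\beta_m(1-Q_\eta)=O(\kap)$. On the support of $\chi_\xi$ we have $|\alpha_m-\eta|\leq C\del^2<\del/4$ for small $\del$. Therefore replacing $f_2$ by $y_\eta$ in (\ref{normal}), with $\chi=\chi_\xi$, changes it by a function whose $W$ norm is at most $C_\del\nu$. We obtain an equation
\[
y=Ly+y_0,
\]
where $y_0$ is controlled, with constants depending on $\del$, and $(Ly)_\xi$ is a finite sum of terms
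\[
-P_\pm T^\pm h,\qquad h=\chi_\xi\beta_m\cdot(\cC\rho_my_\eta)\circ\alpha_m.
\]
We regard $L$ as an operator on arbitrary families of functions on $\T$, with the norm
\[
[y]=\sum_\xi\Big(\big\|\,|\kap|^{-1/4}Q_\xi y_\xi\big\|+\del^{1/4}\|y_\xi\|\Big).
\]
In the rest of this step $C$ does not depend on $\del$. Splitting $y_\eta$ by means of $Q_\eta$ and using (\ref{subst}), we find
\[
\|h\|\leq C\big\|\,|k_2-\eta|^{-1/4}Q_\eta y_\eta\big\|+C\del^{1/2}\|y_\eta\|\leq C[y].
\]
Since $h$ is supported in $|\kap|<\del$, (\ref{Tsmall}) gives $\|\,|\kap|^{-1/4}Q_\xi T^\pm h\|\leq C\del^{1/4}\|h\|$. Hence $[Ly]\leq C\del^{1/4}[y]$.

Next put $g=\cC\rho_my_\eta$. The chain rule and (\ref{subst}) give
\[
\|h\|_W\leq C\del^{1/2}\|\pd g\|+C_\del\sup|g|.
\]
We combine this with $\sup|g|^2\leq2\|g\|\,\|\pd g\|$ and with Lemma~\ref{sing}(c), the latter for a fixed cut-off. The result is $\|Ly\|_W\leq C\del^{1/2}\|y\|_W+C_\del[y]$.

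We now fix $\del$ so small that
\[
[Ly]\leq\tfrac12[y],\qquad\|Ly\|_W\leq\tfrac12\|y\|_W+C_\del[y].
\]
Then $\|L^ny\|_W\leq2^{-n}(\|y\|_W+2nC_\del[y])$, and also $[y]\leq C\|y\|_W$. So $\sum_nL^n$ converges as an operator in both norms, and $f_j$ is controlled near every special point.

\medskip
\textit{Step 3. Opaque points.} If $\xi$ is opaque then, by Hypothesis~2, every mode over it is oblique and has a transparent second coordinate. By Steps 1 and 2 we can choose the $\rho_m$ so that each $\rho_mf_2$ is controlled. The $\alpha_m$ are local diffeomorphisms, and $X$ coincides with $L^2$ near $\xi$. So (\ref{feq}) and Lemma~\ref{sing}(a) and (b) show that $M^\out f_1$ is controlled near $\xi$. This is enough if the smooth matrix $M^\out$ is invertible at $(\xi,\lam_0)$.

Otherwise let $c\neq0$ lie in its kernel at this point. Then
\[
0=\Im\la c,M^\out c\ra=\sum_m\frac{|\Pi_m\iota_1c|^2}{2|\pd_2E_m|},
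\]
so $\phi=-R^\out\iota_1c$ is a smooth function of $k_2$. It satisfies $v_1\int\iota_1^\ast\phi\rmd k_2=c$ and is therefore an eigenfunction of $H_1(\xi)$ with eigenvalue $\lam_0$. Thus $\xi$ lies in one of the arcs of Lemma~\ref{surface}, and near $\xi$ we have
\[
\int\phi_l^\ast w\rmd k_2=-\int\phi_l^\ast\,\Theta_1\Theta_2u\rmd k_2.
\]
The right side has $C^1$ norm at most $C\|u\|_-$. On the left we insert $w=R^\out(G-J_1f_1-J_2f_2)$. The estimates for oblique modes remain valid when $\iota_1^\ast$ is replaced by the smooth function $\phi_l^\ast$. Hence $N_lf_1$ is controlled near $\xi$, where
\[
N_l=\int\phi_l^\ast R^\out\iota_1\rmd k_2.
\]
At $(\xi,\lam_0)$ the numbers $N_lc=-\la\phi_l,\phi\ra$ are not all zero. So the matrix obtained by adjoining the rows $N_l$ to $M^\out$ is injective there, and has a smooth left inverse nearby. It follows that $f_1$ is controlled near $\xi$.

\medskip
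\textit{Step 4. Proof of {\rm(\ref{fbound})}.} By compactness of $\T$, the functions $f_j=f_j'+f_j''$ are controlled for $\lam$ in some neighbourhood $I$ of $\lam_0$. For every $\eps>0$,
\[
\|f_j''\|_X\leq C\sum_n|(f_j'')_n|\leq\eps\|f_j''\|_W+C_\eps\sup_n\la n\ra^{-1}|(f_j'')_n|.
\]
The supremum is at most $C(\|u\|_-+\|F\|_B)$ because $f_j''=f_j-f_j'$. Taking $\eps$ small we obtain (\ref{fbound}), and so $\nu\leq C(\|F\|_B+\|u\|_-)$.

\medskip
\textit{Step 5. Proof of {\rm(\ref{ubound})}.} Write the right side of (\ref{weq}) as $g'+g''$, where
\[
g'=\Theta_0F-J_1f_1'-J_2f_2',\qquad g''=Su-J_1f_1''-J_2f_2''.
\]
We use a partition of unity on $\T^2$. The part of $w$ on which $a-\lam$ is boundedly invertible has norm at most $C\|g'+g''\|$ and is included in $u''$. The remaining parts have the form $\rho\Pi_mw$, where by symmetry we may assume that $\pd_1E_m\neq0$ on the support of $\rho$. The Fermi curve is then a graph $k_1=\tau(k_2)$, and
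\[
(\rme^{i(k_1-\tau)}-1)\rho\Pi_mw=b(g'+g''),
\]
where $b$ is a smooth scalar multiple of $\Pi_m$. Therefore $\rho\Pi_mw=D(bg')+D(bg'')$, where
\[
(Dg)(k)=\frac{g(k_1,k_2)-g(\tau,k_2)}{\rme^{i(k_1-\tau)}-1}.
\]
The $n$th Fourier coefficient of $Dg$ in $k_1$ has the same modulus as $(Pg)(\tau,k_2)$. Here $P$ acts in $k_1$ and equals $P_{\geq n+1}$ if $n\geq0$ and $1-P_{\geq n+1}$ if $n<0$. Hardy's inequality now gives $\|D(bg'')\|\leq2\|\pd_1(bg'')\|\leq C\nu$, and we include this term in $u''$.

To include $D(bg')$ in $u'$ it suffices to bound the $L^2(\rmd k_2)$ norm of $(Pbg')(\tau,k_2)$ by $C\|F\|_B$, uniformly in $n$. For $\Theta_0F$ and $J_2f_2'$ this follows from the triangle inequality, since their Fourier coefficients in $k_1$ have summable $L^2$ norms. The commutator $[P,b]$ has a kernel that is bounded uniformly in $n$. So the remaining term is $b(\tau,k_2)\iota_1(Pf_1')(\tau)+O(\|f_1'\|)$, to which (\ref{trace}) applies.

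Finally $u-w$ is a sum of terms such as $\Theta_Uu$, and
\[
(e(k_1)-\lam)\Theta_Uu=\Theta_UF-\Theta_UV_2u.
\]
Since $e'\neq0$ and $\Theta_UV_2$ has a smooth kernel, the same argument applies with $\tau=e^{-1}(\lam)$.
\end{proof}

\begin{corollary}\label{lap}
The interval $I$ contains finitely many eigenvalues of $H$, counted with multiplicity. Let $I'\subseteq I$ be a compact interval containing none of them, let $\psi\in\cS$, and put $u=(H-\lam-i\eps)^{-1}\psi$. Then $\|u\|_-$, $\|f_1\|_X$ and $\|f_2\|_X$ are bounded uniformly for $\lam\in I'$ and $0<|\eps|\leq1$. The spectrum of $H$ in $I'$ is purely absolutely continuous.
\end{corollary}

\begin{proof}
Let $u\in\cH$ be an eigenfunction with eigenvalue $\lam\in I$. Put $u^n_x=\chi(x/n)u_x$, where $\chi\in C_c^\infty(\R^2)$ equals $1$ near $0$. Then $(H-\lam)u^n$ has norm $O(1/n)$ and support in $|x|\leq Cn$, so its $B$ norm tends to $0$ by (\ref{interp}). Applying (\ref{ubound}) and Fatou's lemma we obtain $\|u\|\leq C\|u\|_-$. An infinite orthonormal sequence tends to $0$ in $\|\cdot\|_-$, so the first statement follows.

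We claim that
\begin{equation}
\|u\|_-\leq C\|(H-\lam)u\|_B\qquad(u\in\cS,\ \lam\in I').\label{final}
\end{equation}
If not, there exist $\lam_n\to\lam\in I'$ and $u_n$ with $\|u_n\|_-=1$ and $\|(H-\lam_n)u_n\|_B\to0$. In (\ref{ubound}) we then have $u_n'\to0$ uniformly, while $u_n''$ is bounded in $\cH$. A subsequence of $u_n''$ converges weakly, and hence in $\|\cdot\|_-$. Its limit is a non-zero eigenfunction with eigenvalue $\lam$, which is impossible.

Now let $u=(H-\lam-i\eps)^{-1}\psi$. The repeated commutators of $H$ with $x_1$ and $x_2$ are bounded. Therefore $u\in\cS$ and $|\eps|\,\|\la x\ra u\|\leq C(1+\|u\|)$. We also have $|\eps|\,\|u\|\leq C$ and $|\eps|\,\|u\|^2=|\Im\la\psi,u\ra|\leq C\|u\|_-$. Hence (\ref{final}) and (\ref{interp}) yield
\[
\|u\|_-\leq C\|\psi+i\eps u\|_B\leq C(1+\|u\|_-)^{1/2}.
\]
This bounds $\|u\|_-$ and $\|\psi+i\eps u\|_B$, and (\ref{fbound}) then bounds $\|f_j\|_X$. The last statement follows because $\la\psi,u\ra$ is uniformly bounded for each $\psi$ in a dense set.
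\end{proof}

\section{Scattering theory\label{scatter}}

We will use the following theorem of Pearson \cite{Pea1}. If $K,K'$ are self-adjoint, $\Theta$ is bounded and $K'\Theta-\Theta K$ is of trace class, then $\rme^{iK't}\Theta\rme^{-iKt}$ converges strongly on $\cH_\ac(K)$ as $t\to\pm\infty$.

\begin{lemma}\label{exist}
For $j=0,1,2$ the limits
\[
\Omega_j^\pm\phi=\lim_{t\to\pm\infty}\rme^{iHt}\rme^{-iH_jt}\phi
\]
exist for all $\phi\in1_\Lambda(H_j)\cH_j$. For each sign the three ranges are mutually orthogonal.
\end{lemma}

\begin{proof}
If Hypothesis~1 fails then $1_\Lambda(A)=0$. If it holds then $\pd_1E_m\,\pd_2E_m\neq0$ almost everywhere on every non-constant branch. Hence the smooth $\phi=\Pi_m\phi$ that are supported where this product does not vanish span a dense subspace of $\cH_0$. For such $\phi$, two integrations by parts in $k_i$ give
\begin{equation}
\|\la x_i\ra^{-3}\rme^{-iAt}\phi\|=O(t^{-2}),\qquad i=1,2.\label{cook}
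\end{equation}
So $\Omega_0^\pm$ exist by Cook's argument.

For $j=1,2$ the vectors $\phi=\Theta_j\phi$ in $1_I(H_j)\cH_j$, with $I$ as in Lemma~\ref{surface}, span a dense subspace of $1_\Lambda(H_j)\cH_j$, and Pearson's theorem applies to them. Orthogonality follows because $\Theta_j\rme^{-iAt}\phi\to0$ for $\phi$ as in (\ref{cook}), and because $\Theta_1\Theta_2$ is compact.
\end{proof}

\begin{lemma}\label{complete}
If $I'$ is as in Corollary~\ref{lap} then $1_{I'}(H)\cH\subseteq\bigoplus_{j=0}^2\Ran\Omega_j^\pm$.
\end{lemma}

\begin{proof}
We consider $t\to+\infty$ and omit the superscript. The other case only requires a change in the sign of $\eps$. Let $\psi\in\cS$ and $\psi'=1_{I'}(H)\psi$. By Pearson's theorem $\rme^{iH_jt}\Theta_j\rme^{-iHt}\psi'$ has a limit $\psi_j\in1_{I'}(H_j)\cH_j$ for $j=1,2$. Therefore
\[
\lim_{t\to\infty}\rme^{iHt}\Theta_0\rme^{-iHt}\psi'=\psi'-\Omega_1\psi_1-\Omega_2\psi_2=:\psi_0.
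\]
We have to prove that $\psi_0\in\Ran\Omega_0$.

Put $z=\lam+i\eps$, $R_0(z)=(A-z)^{-1}$, $u_\eps=(H-z)^{-1}\psi$ and $w_\eps=\Theta_0u_\eps$. The ends of $I'$ are not eigenvalues, so the spectral theorem implies that $\eps^{1/2}\{(H-z)^{-1}\psi'-1_{I'}(\lam)u_\eps\}$ tends to $0$ in $L^2(\R,\rmd\lam;\cH)$. Taking Abel means in $t$ and using Plancherel's theorem we obtain
\begin{align}
\|\psi_0\|^2&=\lim_{\eps\downarrow0}\frac1\pi\int_{I'}\eps\|w_\eps\|^2\rmd\lam,\label{abel1}\\
\la\Omega_0\phi,\psi_0\ra&=\lim_{\eps\downarrow0}\frac1\pi\int_{I'}\eps\la R_0(z)\phi,w_\eps\ra\rmd\lam\label{abel2}
\end{align}
for smooth $\phi$ in the domain of $\Omega_0$.

We have $(H-z)w_\eps=G_\eps$, where $G_\eps=\Theta_0\psi+Su_\eps$. Hence
\[
w_\eps=R_0(z)g_\eps,\qquad g_\eps=G_\eps-J_1f_{1,\eps}-J_2f_{2,\eps},\qquad f_{j,\eps}=v_jJ_j^\ast w_\eps.
\]
Each component of $u_\eps$ is the Borel transform of a finite measure. So for almost every $\lam$ the vector $u_\eps$ converges at every site. By Corollary~\ref{lap} it follows that $G_\eps\to G$ in $\cS$, that $w_\eps\to w$ at every site, and that $f_{j,\eps}\to f_j=v_jJ_j^\ast w$ weakly in $X$. Put $g=G-J_1f_1-J_2f_2$.

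Let $\phi\in\cS$. We claim that $J_1^\ast R_0(\lam\pm i\eps)\phi$ converges near each $\xi$, in the $Y$ norm, to $\Gamma^s\phi$ with all $s_m=\pm1$. Pointwise convergence for $\kap\neq0$ is clear, and only the grazing modes give unbounded terms. For these, the Morse lemma in $k_2$ gives $E_m=e_m(k_1)\pm t^2$, with $|e_m(k_1)-\lam|\geq c|\kap|$. We then use
\[
\int\frac{b(t)}{t^2-\mu}\rmd t=i\pi b(0)\mu^{-1/2}+O(1),\qquad\Im\mu^{1/2}>0,
\]
together with $(1-Q)b(0)=O(\kap)$. This shows that the component in $\Ran Q$ is $O(|\kap|^{-1/2})$ and the component in $\ker Q$ is $O(1)$, uniformly in $\eps$ and $\lam$. The claim follows by dominated convergence.

Consider the forms $\Phi^\pm(h',h)=\lim_{\eps\downarrow0}\la h',R_0(\lam\pm i\eps)h\ra$ on $\cS$. They satisfy
\begin{equation}
\Phi^-(h',h)=\overline{\Phi^+(h,h')},\qquad\Phi^+(h',h)-\Phi^-(h',h)=2\pi i\la\gamma h',\gamma h\ra.\label{jump}
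\end{equation}
Here $\gamma h$ is the restriction of $\Pi_mh$ to the Fermi curve, which carries arc length divided by $4\pi^2|\nabla E_m|$. We now regard each argument as a triple $(G,f_1,f_2)$, as for $g$ above. By the claim, Lemma~\ref{sing}(b) and (\ref{trace}), the forms and $\gamma$ extend continuously from smooth triples to $\cS\oplus X\oplus X$, and (\ref{jump}) persists. The claim also gives
\[
\la\phi,R_0(\lam\pm i\eps)g_\eps\ra\to\Phi^\pm(\phi,g)\qquad(\phi\in\cS),
\]
with a bound that is uniform on $I'$.

In particular $\la\phi,w\ra=\Phi^+(\phi,g)$. We take $\phi=J_jh$ and let the smooth function $h$ tend to $f_j$ in $X$. This shows that $\Phi^+(J_jf_j,g)=\la f_j,v_j^{-1}f_j\ra$, which is real. Therefore
\[
\eps\|w_\eps\|^2=\Im\la G_\eps,w_\eps\ra\to\Im\Phi^+(G,g)=\Im\Phi^+(g,g)=\pi\|\gamma g\|^2
\]
and
\[
\eps\la R_0(z)\phi,w_\eps\ra=\frac1{2i}\la\phi,(R_0(z)-R_0(\overline z))g_\eps\ra\to\pi\la\gamma\phi,\gamma g\ra.
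\]
Both limits are bounded and hold almost everywhere on $I'$.

By the co-area formula the maps $\gamma$ provide a spectral representation of $A$ on $I'$. So the weakly measurable function $\lam\mapsto\gamma g$ represents a vector $\phi_0\in1_{I'}(A)\cH$. Equations (\ref{abel1}) and (\ref{abel2}) now state that $\|\psi_0\|=\|\phi_0\|$ and $\Omega_0^\ast\psi_0=\phi_0$. Since $\Omega_0$ is an isometry, $\psi_0=\Omega_0\phi_0$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ satisfy Hypothesis~1 and let $\cL_1,\cL_2$ be as in Lemma~\ref{generic}. There is a non-zero polynomial $p$ on $\cL_1\times\cL_2$ such that, whenever $p(v_1,v_2)\neq0$, the operator $H=A+V_1+V_2$ has the following properties.

{\rm (i)} There is a finite subset of $\R$ outside which the eigenvalues of $H$ have finite multiplicity and do not accumulate.

{\rm (ii)} $H$ has no singular continuous spectrum.

{\rm (iii)} For each choice of sign,
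\[
\cH=\cH_{\rm pp}(H)\oplus\Omega_0^\pm\cH_0\oplus\Omega_1^\pm\cH_1\oplus\Omega_2^\pm\cH_2.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{generic} all but finitely many energies are good, so (i) follows from Corollary~\ref{lap}. Countably many of the intervals $I'$ cover $\R$ apart from a countable set. Hence (ii) follows from Corollary~\ref{lap}, and (iii) from Lemmas~\ref{exist} and \ref{complete}.
\end{proof}

The next theorem needs neither of our hypotheses. It applies to every self-adjoint operator covered by (\ref{davies}).

\begin{theorem}\label{acthm}
For all $A$, $V_1$ and $V_2$ there is a unitary equivalence
\[
H_\ac\simeq(A+V_1)_\ac\oplus(A+V_2)_\ac.
\]
The multiplicity of $H_\ac$ is infinite almost everywhere on $\sig(A)$ and finite almost everywhere outside it. There is no singular continuous spectrum outside $\sig(A)$.
\end{theorem}

\begin{proof}
Outside $\sig(A)$ the operators $H_j(k_j)$ have discrete spectrum, so the absolutely continuous subspace of $H_j$ for these energies lies in $\cH_j$. All but finitely many such energies are good. The statements about $\R\backslash\sig(A)$ therefore follow from Corollary~\ref{lap} and Lemmas~\ref{surface}, \ref{exist} and \ref{complete}. It remains to prove that $H_\ac$ has infinite multiplicity almost everywhere on $\sig(A)$. This will also apply to $H_1$ and $H_2$, which are particular cases of $H$.

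For all but finitely many $\lam\in\sig(A)$ there is a mode with $\nabla E_m\neq0$. We may assume that $\pd_1E_m\neq0$ on a small open rectangle $U$ around it. Let $\cK$ be the space of all $\phi=\Pi_m\phi$ supported in $U$. If $\pd_2E_m$ does not vanish identically then (\ref{cook}) holds on a dense subspace of $\cK$.

If it does vanish identically, we replace $\cK$ by $\cK\cap\ker J_1^\ast$, which reduces $A$. This imposes finitely many linear conditions for each $k_1$. They are analytic and have constant rank off a discrete set, so the smooth functions of compact support in $U$ are still dense. They satisfy $V_1\rme^{-iAt}\phi=0$ and (\ref{cook}) for $i=1$.

In both cases $A|_\cK$ is absolutely continuous with infinite multiplicity on the neighbourhood $E_m(U)$ of $\lam$. Cook's argument shows that it is unitarily equivalent to a part of $H$.
\end{proof}

\section{Application to nearest neighbour operators\label{nearest}}

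Let $(\Delta u)_x=\sum_{|y-x|=1}u_y$ on $l^2(\Z^2)$. The proof of the next lemma uses large complex quasi-momenta, a familiar device in the study of Fermi curves \cite{GKT}.

\begin{lemma}\label{hyp1}
If $V_0$ is a real periodic potential then $A=\Delta+V_0$ satisfies Hypothesis~1.
\end{lemma}

\begin{proof}
Let the cell have sides $n$ and $q$, and put $\rme^{ik_1}=z^n$. The zeros of $\det(a(k)-\lam)$ in the variable $\rme^{ik_2}$ are, with their multiplicities, the eigenvalues of the transfer matrix
\[
\cT=\prod_{r=1}^q\begin{pmatrix}\lam-h_r&-1\\1&0\end{pmatrix},\qquad h_r=zZ+z^{-1}Z^{-1}+V_0(\cdot,r),
\]
where $Z$ is the cyclic shift on $\C^n$ and $r$ increases from right to left. A mode with $\pd_2E_m=\pd_2^2E_m=0$ produces an eigenvalue of multiplicity at least three. The set of $\lam\in\C$ for which such an eigenvalue exists for some $z\in\C\backslash\{0\}$ is constructible, by Chevalley's theorem. It is therefore finite if it is bounded. The other direction is treated in the same way, so it suffices to exclude triple eigenvalues along a sequence with $|\lam|\to\infty$.

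We pass to subsequences freely. By symmetry we may assume that $|z|\geq1$, and we put $\varrho=\max(|\lam|,|z|)$. Then
\begin{equation}
\cT=(\lam-zZ)^q\oplus0+O(\varrho^{q-1}).\label{lead}
\end{equation}
The eigenvalues of $\lam-zZ$ are $\lam-\omega z$ with $\omega^n=1$, and at most one of these is $o(\varrho)$. So at least $n-1$ eigenvalues of $\cT$ have exact order $\varrho^q$. The same holds for $\cT^{-1}$, which is similar to the product taken in the opposite order. At most two eigenvalues remain, so we may assume that the triple eigenvalue has exact order $\varrho^q$.

Suppose that $|z|\to\infty$. The leading term of (\ref{lead}) is normal, so its eigenvalues can be matched with those of $\cT$ to within $O(\varrho^{q-1})$. Hence three of the numbers $|\lam-\omega z|$ agree to within $O(1)$, and three of the numbers $\Re(\overline\lam z\omega)$ agree to within $O(\varrho)$. This is impossible, because $|\lam z|/\varrho\to\infty$ and three distinct roots of unity are not collinear.

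Suppose that $z$ converges. By first order perturbation theory the large eigenvalues of $\cT$ are $\lam^q-q\lam^{q-1}(\mu+o(1))$. Here $\mu$ runs through the eigenvalues of $\overline h=q^{-1}\sum_rh_r$ at the limiting value of $z$. So $\overline h$ has a triple eigenvalue. But
\[
\det(\mu-\overline h)=d(\mu)-z^n-z^{-n},
\]
where $d$ is the discriminant of a real periodic Schr\"odinger operator on $\Z$. The polynomial $d$ has $n$ distinct real zeros \cite[Chapter~7]{Tes}. By Rolle's theorem the zeros of $d'$ are simple, and we again have a contradiction.
\end{proof}

\begin{theorem}\label{schr}
Let $V_0$ be any real periodic potential on $\Z^2$. Fix a horizontal strip, a vertical strip and a period along each. Let $\cL$ be the finite-dimensional space of pairs $(V_1,V_2)$ of real potentials that are supported in these strips and have these periods. Then the conclusions of Theorem~\ref{main} hold for
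\[
H=\Delta+V_0+V_1+V_2
\]
whenever $(V_1,V_2)$ lies outside the zero set of a certain non-zero polynomial on $\cL$. In particular they hold on an open dense subset of $\cL$ of full measure.
\end{theorem}

\begin{proof}
The two spaces of potentials correspond to spaces $\cL_j$ of diagonal matrices that contain the identity. We apply Lemma~\ref{hyp1} and Theorem~\ref{main}.
\end{proof}

\section{Exceptional dislocations\label{except}}

The polynomial in Theorem~\ref{main} cannot be omitted, even when $V_1$ and $V_2$ are potentials. The following example combines a trapped ray with the sparse barriers introduced by Pearson \cite{Pea2}.

\begin{example}
Let each cell contain ten sites, joined into two paths $a_1a_2a_3a_4$ and $b_1\cdots b_6$. Join $a_4(x)$ to $a_1(x+(-1,1))$ and $b_6(x)$ to $b_1(x+(2,-1))$. Let $A$ be the adjacency operator of this graph. Its branches are $2\cos((k_2-k_1+2\pi l)/4)$ and $2\cos((2k_1-k_2+2\pi l)/6)$. Their first partial derivatives vanish only at the energies $\pm2$, so Hypothesis~1 holds.

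In each cell with $x_2=0$, let $V_1$ delete the edges $a_1a_2$ and $b_1b_2$, insert the edge $b_1a_2$, and add a potential $\beta$ at $a_2$. In each cell with $x_1=0$, let $V_2$ delete $a_3a_4$ and $b_3b_4$ and insert $a_3b_4$. In each cell with $x_1=1$, let it delete $b_5b_6$. These three real symmetric matrices act on disjoint sets of sites, so one orthogonal change of basis in the cell diagonalizes them all. After this change, and after identifying each cell with ten consecutive points of $\Z^2$, the $V_j$ are real potentials and $H$ is of the type considered in (\ref{davies}).

One component of the graph of $H$ is a half-line starting at $b_6(1,1)$. It first reaches $a_2(3,0)$. From $a_2(n,0)$ it runs along $a$ sites to the cell $(0,n)$ and returns along $b$ sites to $a_2(2n,0)$, taking $10n$ steps. On the corresponding reducing subspace $\cK$, the operator $H$ is a half-line Schr\"odinger operator. Its potential equals $\beta$ at sites separated by the distances $30\cdot2^l$, $l\geq0$, and vanishes elsewhere.

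If $\beta=0$ then $\cK\subseteq\cH_\ac(H)$. The half-line lies in the first quadrant, while each component of the graph of $H_0$, $H_1$ or $H_2$ meets this quadrant in a finite set. So the projection of $\rme^{-iH_jt}\phi$ onto $\cK$ tends to $0$ for all $\phi\in\cH_\ac(H_j)$. Thus $\cK$ is orthogonal to all three channels and (iii) fails.

If $0<\beta\leq1/5$ then the spectrum of $H|_\cK$ contains $[-2,2]$. It has no absolutely continuous part. Indeed, by Remling's theorem \cite[Theorem~1.1]{Rem}, a half-line potential that takes finitely many values and has absolutely continuous spectrum is eventually periodic. Let $|\lam|\leq1$ and let $\phi\neq0$ be a real solution of the eigenvalue equation. The positive definite quantity $\phi_n^2+\phi_{n+1}^2-\lam\phi_n\phi_{n+1}$ is constant between barriers. At each barrier it is multiplied by at least $(1-2\beta/\sqrt3)^2>1/2$. The distances between the barriers double, so $\phi\notin l^2$. Hence $[-1,1]$ lies in the singular continuous spectrum of $H$ and (ii) fails.
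\end{example}

\end{document}
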